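# A short proof of the limit laws for random abelian $G$-circulant matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meckes proved that, under a Lindeberg condition, the spectral measure of a random $G$-circulant matrix over a large abelian group converges to a Gaussian law or a mixture of two Gaussian laws. His proof applies a quantitative multivariate central limit theorem to pairs of eigenvalues. We give a short, self-contained proof that never considers a pair of eigenvalues. To first order, deleting one input variable changes a spectral average by that variable times a Fourier coefficient of a single bounded function. Parseval's identity controls all these changes at once. The argument proves Meckes's four limit theorems together, under their original hypotheses. It also yields a sharp criterion for almost sure convergence.

## 1. Introduction

### The theorem

Let $G=G_n$ be finite abelian groups of orders $N=N_n\to\infty$. We usually suppress the index $n$. Given complex random variables $(Y_a)_{a\in G}$, let
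$$M=N^{-1/2}\,[Y_{ab^{-1}}]_{a,b\in G}.$$
For each character $\chi\in\widehat G$, direct substitution gives $M\bar\chi=\lambda_\chi\bar\chi$. The eigenvalues and the empirical spectral measure are
$$\lambda_\chi=\frac1{\sqrt N}\sum_{a\in G}Y_a\chi(a),\qquad \mu_n=\frac1N\sum_{\chi\in\widehat G}\delta_{\lambda_\chi}.$$
Let $p_n$ be the proportion of elements $a\in G$ with $a^2=1$.

Fix $\alpha\in[0,1]$ and $\beta>0$. We consider two models, both with $\mathbb EY_a=0$.

* **Independent model.** The $Y_a$ are independent, with $\mathbb E|Y_a|^2=1$ and $\mathbb EY_a^2=\alpha$.
* **Hermitian model.** The $Y_a$ are independent except for the constraint $Y_{a^{-1}}=\overline{Y_a}$. If $a^2\ne1$, then $\mathbb E|Y_a|^2=1$ and $\mathbb EY_a^2=\alpha$. If $a^2=1$, then $Y_a$ is real and $\mathbb EY_a^2=\beta$.

In both models we assume the Lindeberg condition
$$\frac1N\sum_{a\in G}\mathbb E\Big[|Y_a|^2\,\mathbf 1_{\{|Y_a|\ge\varepsilon\sqrt N\}}\Big]\longrightarrow0\qquad\text{for every }\varepsilon>0. \tag{L}$$
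Let $\gamma_\alpha$ be the centered Gaussian law on $\mathbb C=\mathbb R^2$ with covariance $\frac12\operatorname{diag}(1+\alpha,1-\alpha)$. Thus $\gamma_0$ is the standard complex Gaussian law.

**Theorem 1** (Meckes [13, Theorems 4.1–4.4]). *Suppose that $p_n\to p$. In the independent model, put*
$$\nu=(1-p)\gamma_0+p\gamma_\alpha.$$
*In the Hermitian model, put*
$$\nu=(1-p)\,\mathcal N\big(0,\,1+p(\beta-\alpha-1)\big)+p\,\mathcal N\big(0,\,1+\alpha+p(\beta-\alpha-1)\big),$$
*which means $\mathcal N(0,\beta)$ when $p=1$. Then*
$$\mathbb E|\mu_n(g)-\nu(g)|\to0\qquad\text{for every bounded continuous }g.$$
*In particular, $\mu_n\to\nu$ weakly, in mean and in probability.*

*Convergence of $p_n$ is not needed in the independent model with $\alpha=0$, where $\nu=\gamma_0$. Nor is it needed in the Hermitian model with $(\alpha,\beta)=(0,1)$, where $\nu=\mathcal N(0,1)$.*

### Previous work

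For cyclic groups, Gaussian limits go back to Freedman and Lane [9], in the language of Fourier coefficients, and to Bose and Mitra [5]. Bercu and Bryc [3] proved almost sure versions under bounded third moments. Meckes treated cyclic groups under (L) in [12], and all abelian groups in [13].

Adamczak [1] and Zhao [15] obtained extensions to nonabelian groups. These concern singular values, and eigenvalues for Gaussian entries, so they do not contain Theorem 1. I know of no simpler proof of the full theorem in the literature than the original.

That proof, following [5, 12], approximates the joint law of each pair $(\lambda_\chi,\lambda_\psi)$. It uses:

* a quantitative Lindeberg theorem of Bhattacharya and Ranga Rao [4], in dimensions up to four;
* the covariance matrices of the pairs, with attention to their degeneracy;
* in the Hermitian model, a count of the correlated pairs by means of the extension theorem for characters, with separate cases $p=0$, $0<p<1$ and $p=1$.

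Working with characteristic functions would remove the first ingredient, but would still leave the correlations between eigenvalues to be controlled.

### What is new

The proof below needs none of these three ingredients. Concentration follows from one deterministic inequality, (6) below, which does not involve $\alpha$, $\beta$ or $p_n$. What remains is to compute the variance of one real random variable.

The proof occupies Sections 2 and 3. Beyond basic probability, it uses only orthogonality of characters, Taylor's formula and Fourier inversion. It includes the short proofs of the two classical estimates it needs: the Efron–Stein inequality and the scalar Lindeberg bound.

The method also gives the following strengthening of the almost sure criteria in [13, Theorem 4.5].

**Theorem 2.** *In the setting of Theorem 1, suppose that for some $\delta>0$,*
$$\sup_{n,a}\mathbb E|Y_a|^{2+\delta}<\infty\qquad\text{and}\qquad\sum_nN_n^{-\delta/2}<\infty.$$
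*Then $\mu_n\to\nu$ weakly almost surely.*

In [13] this is proved for $\delta\le1$. Bounded entries and entries satisfying a Poincaré inequality are handled there by two further concentration theorems. Section 4 derives all these cases from Theorem 2 and shows that its summability condition is sharp.

**Sources of the ideas.** Parseval's identity is used in [12, 13] to show that spectral averages are Lipschitz functions of the entries, in the spirit of Guionnet and Zeitouni [10]. There it gives concentration only under additional hypotheses on the entries. Expanding all Efron–Stein differences around the same point is familiar from the proof of the convex Poincaré inequality [7, Chapter 3]. The observation here is that, with a second-order remainder, these two ideas give concentration under (L) alone.

## 2. Two estimates for random Fourier sums

Write $\langle h\rangle=N^{-1}\sum_\chi h(\chi)$ for the average over the $N$ characters. The orthogonality relations are
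$$\frac1N\sum_a\chi(a)=\mathbf 1_{\{\chi=1\}},\qquad \langle\chi(a)\rangle=\mathbf 1_{\{a=1\}}. \tag{1}$$
By the second, the functions $\chi\mapsto\chi(a)$, for $a\in G$, form an orthonormal basis with respect to this average.

In this section, $(Z_a)_{a\in G}$ are any independent centered complex random variables with $\mathbb E|Z_a|^2\le K/N$. For $\varepsilon>0$, put
$$X_a(\chi)=\operatorname{Re}\big(Z_a\chi(a)\big),\qquad S=\sum_aX_a,\qquad L(\varepsilon)=\sum_a\mathbb E\big[|Z_a|^2\mathbf 1_{\{|Z_a|>\varepsilon\}}\big].$$
Note that $|X_a|\le|Z_a|$.

We recall the Efron–Stein inequality [8; 7, Chapter 3]. Let $F$ and $F_a$ be bounded real functions of the $Z$'s, where $F_a$ does not depend on $Z_a$. Then
$$\operatorname{Var}F\le\sum_a\mathbb E(F-F_a)^2. \tag{2}$$
To prove it, number the variables $1,\dots,N$, and let $\mathbb E_k$ be conditional expectation given the first $k$. The operators $P_k=\mathbb E_k-\mathbb E_{k-1}$ are mutually orthogonal projections in $L^2$, and $P_kF_k=0$ by independence. Hence
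$$\operatorname{Var}F=\sum_k\|P_kF\|_2^2=\sum_k\|P_k(F-F_k)\|_2^2\le\sum_k\|F-F_k\|_2^2.$$

**Lemma 3** (concentration). *For $f=\cos$ or $f=\sin$,*
$$\operatorname{Var}\langle f(S)\rangle\le L(\varepsilon)+(2+K)\varepsilon^2. \tag{3}$$

*Proof.* Put
$$F=\langle f(S)\rangle,\qquad F_a=\langle f(S-X_a)\rangle,\qquad \Delta_a=F-F_a.$$
Let $c_a=\langle f'(S(\chi))\,\chi(a)\rangle$. These are the Fourier coefficients of the single function $f'(S)$, so Parseval's identity gives
$$\sum_a|c_a|^2=\langle f'(S)^2\rangle\le1. \tag{4}$$
We have $\langle f'(S)X_a\rangle=\operatorname{Re}(Z_ac_a)$ and $|f'|,|f''|\le1$. The mean value theorem and Taylor's formula at $S$ therefore give, respectively,
$$|\Delta_a|\le|Z_a|,\qquad |\Delta_a|\le|Z_a||c_a|+\tfrac12|Z_a|^2. \tag{5}$$
Use the first bound when $|Z_a|>\varepsilon$. When $|Z_a|\le\varepsilon$, the second gives $\Delta_a^2\le\varepsilon^2(2|c_a|^2+|Z_a|^2)$. By (4), for every realization of the $Z$'s,
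$$\sum_a\Delta_a^2\le\sum_a|Z_a|^2\mathbf 1_{\{|Z_a|>\varepsilon\}}+\varepsilon^2\Big(2+\sum_a|Z_a|^2\Big). \tag{6}$$
Take expectations and apply (2). ∎

The next lemma is the textbook estimate behind Lindeberg's theorem [11].

**Lemma 4** (mean). *For every $\chi$,*
$$\big|\mathbb Ee^{iS(\chi)}-e^{-\mathbb ES(\chi)^2/2}\big|\le L(\varepsilon)+K\varepsilon+K^2/N.$$

*Proof.* Fix $\chi$ and let $v_a=\mathbb EX_a^2\le K/N$. For real $x$ and $v\ge0$, Taylor's formula gives
$$|e^{ix}-1-ix+x^2/2|\le\min(x^2,|x|^3),\qquad |e^{-v/2}-1+v/2|\le v^2.$$
Since $\mathbb EX_a=0$, it follows that
$$|\mathbb Ee^{iX_a}-e^{-v_a/2}|\le\mathbb E\big[|Z_a|^2\mathbf 1_{\{|Z_a|>\varepsilon\}}\big]+\varepsilon K/N+K^2/N^2.$$
The two quantities in the lemma are $\prod_a\mathbb Ee^{iX_a}$ and $\prod_ae^{-v_a/2}$. All factors have modulus at most $1$, so the products differ by at most the sum of these bounds. ∎

## 3. Proof of Theorem 1

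**Step 1: the variance.** Put $r_\chi=N^{-1}\sum_a\chi(a)^2$. The two relations in (1), applied to $\chi^2$ and to $a^2$, give
$$r_\chi\in\{0,1\},\qquad \langle r_\chi\rangle=p_n. \tag{7}$$
We will use the identity $(\operatorname{Re}w)^2=\frac12\big(|w|^2+\operatorname{Re}(w^2)\big)$.

*In the independent model*, fix $t\in\mathbb C$ and take $Z_a=\bar tY_a/\sqrt N$. Then $S(\chi)=\operatorname{Re}(\bar t\lambda_\chi)$, and
$$\mathbb ES(\chi)^2=\frac1{2N}\sum_a\Big(|t|^2+\alpha\operatorname{Re}\big(\bar t^{\,2}\chi(a)^2\big)\Big)=\tfrac12\big(|t|^2+\alpha r_\chi\operatorname{Re}(t^2)\big). \tag{8}$$

*In the Hermitian model*, fix $t\in\mathbb R$. Take $Z_a=tY_a/\sqrt N$ when $a^2=1$. From each remaining pair $\{a,a^{-1}\}$ choose one element $a$, and take $Z_a=2tY_a/\sqrt N$ and $Z_{a^{-1}}=0$. These variables are independent, and $S(\chi)=t\lambda_\chi$. Each pair contributes $t^2\big(2+\alpha\chi(a)^2+\alpha\chi(a^{-1})^2\big)/N$ to the variance. Since $\chi(a)^2=1$ when $a^2=1$,
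$$\mathbb ES(\chi)^2=\frac{t^2}N\Big(\sum_{a^2\ne1}\big(1+\alpha\chi(a)^2\big)+\sum_{a^2=1}\beta\Big)=t^2\big(1+\alpha r_\chi+p_n(\beta-\alpha-1)\big). \tag{9}$$

In either model, write $Q(r_\chi,p_n)$ for the right side of (8) or (9). By the definition of $\nu$, its characteristic function at $t$ is
$$\widehat\nu(t)=(1-p)e^{-Q(0,p)/2}+pe^{-Q(1,p)/2}.$$

**Step 2: characteristic functions.** In both models $\widehat\mu_n(t)=\langle e^{iS}\rangle$, and Section 2 applies with $K=|t|^2\max(4,\beta)$. Since $|Z_a|\le2|t||Y_a|/\sqrt N$, condition (L) gives $L(\varepsilon)\to0$ for every $\varepsilon>0$.

Let $n\to\infty$ and then $\varepsilon\to0$ in the two lemmas. Lemma 3 gives
$$\mathbb E\big|\widehat\mu_n(t)-\mathbb E\widehat\mu_n(t)\big|^2\to0.$$
Lemma 4, averaged over $\chi$ using (7), gives
$$\mathbb E\widehat\mu_n(t)=(1-p_n)e^{-Q(0,p_n)/2}+p_ne^{-Q(1,p_n)/2}+o(1)\longrightarrow\widehat\nu(t). \tag{10}$$
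In the two special cases of the theorem, $Q$ depends on neither of its arguments, so (10) holds without convergence of $p_n$. In all cases, $\mathbb E|\widehat\mu_n(t)-\widehat\nu(t)|\to0$ for every $t$.

**Step 3: test functions.** This step is standard. By Fourier inversion, a smooth compactly supported $g$ has the form $g(x)=\int e^{it\cdot x}h(t)\,dt$ with $h$ integrable. Hence
$$|\mu_n(g)-\nu(g)|\le\int|\widehat\mu_n(t)-\widehat\nu(t)|\,|h(t)|\,dt. \tag{11}$$
Dominated convergence gives $\mathbb E|\mu_n(g)-\nu(g)|\to0$. Uniform approximation extends this to continuous compactly supported $g$.

For bounded continuous $g$ and a continuous compactly supported cutoff $0\le u\le1$,
$$|\mu_n(g)-\nu(g)|\le|\mu_n(gu)-\nu(gu)|+\|g\|_\infty\big(2-\mu_n(u)-\nu(u)\big). \tag{12}$$
The expectation of the right side tends to $2\|g\|_\infty(1-\nu(u))$, which can be made arbitrarily small. This proves Theorem 1. ∎

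## 4. Almost sure convergence

This section is not needed for Theorem 1. It takes higher moments in the proof of Lemma 3.

### Proof of Theorem 2

Fix $t$, take the $Z_a$ of Section 3, and keep the notation of Lemma 3. Put
$$H=F-\mathbb EF,\qquad D=\Big(\sum_a\Delta_a^2\Big)^{1/2},\qquad\rho=\delta/2.$$
No constant below depends on $n$.

**Moments of $H$.** We claim that
$$\|H\|_q\le C_q\|D\|_q\qquad(q=2,4,8,\dots). \tag{13}$$
Inequalities of this kind are developed in [6]. We use the familiar device of applying a variance inequality to powers (cf. [2]).

The case $q=2$ is (2). Assume (13) for $q$, and put $h=\|H\|_{2q}$ and $d=\|D\|_{2q}$. The variable $(H-\Delta_a)^q$ does not depend on $Z_a$, and
$$|H^q-(H-\Delta_a)^q|\le q|\Delta_a|(|H|+D)^{q-1}.$$
By (2) and Hölder's inequality,
$$h^{2q}=(\mathbb EH^q)^2+\operatorname{Var}(H^q)\le(C_qd)^{2q}+q^2d^2(h+d)^{2q-2}.$$
Either $h\le d$, or the right side is at most $(C_q^{2q}+q^24^{q-1})\,d^2h^{2q-2}$. In both cases (13) follows for $2q$.

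**Moments of $D$.** Let $U_a=\min(|Z_a|,2)$ and $T=\sum_aU_a^4$. Since $|\Delta_a|\le2$, (5) gives $|\Delta_a|\le U_a|c_a|+U_a^2/2$. By (4),
$$D\le\max_aU_a+T^{1/2}\le T^{1/4}+T^{1/2}. \tag{14}$$
For an integer $k\ge1$, put $m=\min(4k,2+\delta)$. Then $U_a^{4k}\le2^{4k}|Z_a|^m$, so
$$\sum_a\mathbb EU_a^{4k}=O(N^{1-m/2})=O(N^{-\min(k,\rho)}).$$
We now use the usual recursion for Rosenthal's inequality [14]. Since $U_a$ is independent of $T-U_a^4$, for $k\ge2$ we have
$$\mathbb ET^k=\sum_a\mathbb E\big[U_a^4T^{k-1}\big]\le2^{k-1}\Big(\sum_a\mathbb EU_a^{4k}+\mathbb ET\cdot\mathbb ET^{k-1}\Big).$$
As $\min(1,\rho)+\min(k-1,\rho)\ge\min(k,\rho)$, induction gives $\mathbb ET^k=O(N^{-\min(k,\rho)})$.

**Conclusion.** Choose a power of two $k\ge\max(1,\rho)$. By (13) and (14),
$$\mathbb EH^{4k}=O\big(\mathbb ET^k+\mathbb ET^{2k}\big)=O(N^{-\rho}).$$
This is summable in $n$, so $H\to0$ almost surely. Together with (10), this shows that for each $t$, almost surely $\widehat\mu_n(t)\to\widehat\nu(t)$. By Fubini's theorem, almost surely the convergence holds for Lebesgue-almost every $t$. On that event, (11) and (12) give $\mu_n\to\nu$ weakly. ∎

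### Sharpness

**Proposition 5.** *Let $\delta>0$. Let $G_n$ be any finite abelian groups with $N_n\to\infty$, $p_n\to p$ and $\sum_nN_n^{-\delta/2}=\infty$. There is an independent model with $\alpha=1$ and uniformly bounded $(2+\delta)$-th moments in which, almost surely, $\mu_n$ does not converge to $\nu$.*

*Proof.* Take all variables real, symmetric and independent, also across different $n$. Put $\theta=N^{-1-\delta/2}$. For large $n$, let $|Y_a|=4\sqrt N$ with probability $\theta$, and otherwise let $|Y_a|=b$, where
$$b^2=\frac{1-16N\theta}{1-\theta}\in[0,1].$$
For the finitely many other $n$, use random signs. Then $\mathbb EY_a^2=1$ and $\mathbb E|Y_a|^{2+\delta}\le4^{2+\delta}+1$, which also implies (L).

The probability that exactly one $Y_a$ has modulus $4\sqrt N$ is $N\theta(1-\theta)^{N-1}\sim N^{-\delta/2}$. By the second Borel–Cantelli lemma, almost surely this happens for infinitely many $n$.

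For such $n$ we have $\lambda_\chi=\pm4\chi(a)+\lambda'_\chi$, where $\langle|\lambda'_\chi|^2\rangle\le1$ by Parseval's identity. Markov's inequality gives $\mu_n\{|z|<2\}\le1/4$. But $\nu$ has second moment $1$, so $\nu\{|z|<2\}\ge3/4$. Since the disc is open, weak convergence fails. ∎

### The almost sure criteria of [13]

Theorem 4.5 of [13] assumes $N_n\ge cn^\eta$ for some $c,\eta>0$, together with one of four conditions.

1. *The $Y_a$ satisfy a Poincaré inequality with a common constant $\kappa$.* Let $W$ be the real or imaginary part of $Y_a$. Applied to $W^k$, the inequality gives $\mathbb EW^{2k}\le(\mathbb EW^k)^2+\kappa k^2\,\mathbb EW^{2k-2}$. By induction, every moment is uniformly bounded. Theorem 2 applies with any $\delta>2/\eta$.

2. *The $Y_a$ are uniformly bounded.* Again take $\delta>2/\eta$.

3. *The hypotheses of Theorem 2 hold with $\delta\le1$.* This is a special case.

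4. *The $(2+\delta)$-th moments are uniformly bounded for some $\delta\in(0,1]$, and $p_n\to p>0$.* The proof in [13] also uses that $N_n$ is strictly increasing. With that hypothesis, Theorem 2 applies. Indeed, the subgroup $\{a:a^2=1\}$ has integer index $1/p_n$, so eventually $p_n=p$. Its order $p_nN_n$ is a power of $2$, so $N_n$ grows at least geometrically.

The monotonicity used in item 4 is absent from the statement in the arXiv version of [13], and some such hypothesis is needed. The groups $G_n=(\mathbb Z/2\mathbb Z)^{\lceil\log_2n\rceil}$ have $p_n=1$ and $n\le N_n<2n$, so Proposition 5 applies to them for every $\delta\le1$.
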